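\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cx}{\le_{\rm cx}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\bary}{bary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Monge Martingale Transports in Any Dimension}
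\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A martingale coupling $(X,Y)$ of $\mu$ and $\nu$ is backward Monge if $X$ is a function of $Y$. Nutz, Wang and Zhang proved that on the line these couplings are weakly dense when $\nu$ is atomless. We show that they are dense on $\R^d$, for every $\mu$ below $\nu$ in convex order, as soon as $\nu$ has a Lebesgue density. The approximation holds in the $\infty$-Wasserstein and adapted Wasserstein distances at once. More generally, we give a necessary and sufficient condition on $\nu$ for this conclusion. To verify it, we prove that absolute continuity survives disintegration along irreducible components. For a single pair of marginals, the conjecture of Nutz, Wang and Zhang is shown to be true in $\R^2$ and false in $\R^3$.
\end{abstract}

\section{Introduction}

Let $\mu,\nu$ be probability measures on $\R^d$ with finite first moments. A martingale transport (MT) is the law of a pair $X\sim\mu$, $Y\sim\nu$ with $\E[Y|X]=X$. By Strassen \cite{S}, the set $\M(\mu,\nu)$ of MTs is nonempty exactly when $\mu\cx\nu$ in convex order. Following Nutz, Wang and Zhang \cite{NWZ}, we speak of a \emph{Monge martingale transport} (MMT) if $X=h(Y)$ for a Borel map $h$, and write $\M_M(\mu,\nu)$ for the set of MMTs.

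The main theorem of \cite{NWZ} concerns $d=1$ and atomless $\nu$. It says that $\M_M(\mu,\nu)$ is weakly dense in $\M(\mu,\nu)$, and $W_\infty$-dense if $\mu$ is discrete. The same paper observes that atomlessness is not enough in the plane. Its Conjecture~5.1 proposes to assume instead that $\nu$ remains atomless after disintegration along the irreducible components of De March and Touzi \cite{DT}.

The closest later work is by Ercan \cite[Section~11]{E}, who proves the $W_\infty$ statement for countably supported $\mu$ in every dimension. For general $\mu$, that paper obtains denseness under further hypotheses on the pair, such as transition kernels of full span, or a component that can be recovered from $Y$. It also disproves the conjecture in $\R^4$, using components that share boundary mass. These results leave open the basic question of whether an MMT exists whenever $\nu$ has a density.

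We answer this affirmatively, with no assumption on $\mu$ (Theorem~\ref{th:main}). The approximation is in $W_\infty$ and also controls the transition kernels. The result follows from two theorems. The first (Theorem~\ref{th:char}) characterizes the measures $\nu$ for which denseness holds for all $\mu$: the conjectured condition, when imposed for all $\mu$ on the nontrivial components, is both necessary and sufficient. On the line, this removes the discreteness assumption from the $W_\infty$ statement of \cite{NWZ}.

The second (Theorem~\ref{th:ac}) says that an absolutely continuous marginal has absolutely continuous conditional laws on the components. This fails for general partitions into convex sets, because of the Nikodym-type families of segments in $\R^3$ found by Larman \cite{La} and by Ambrosio, Kirchheim and Pratelli \cite{AKP}. Ghoussoub, Kim and Lim \cite[Section~9]{GKL} note that such families occur in the paving attached to a single MT. Wang \cite{W} assumes that component boundaries are negligible and asks whether Larman's family can occur in the paving of \cite{DT}. For the faces of one convex function, absolute continuity was proved by Caravenna and Daneri \cite{CD}. Irreducible components are only asymptotic faces of a sequence of convex functions, and we treat them by a volume estimate that is uniform along the sequence.

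Finally, we decide the conjecture for a single pair in the two remaining dimensions. It holds for $d=2$ and fails for $d=3$ (Theorem~\ref{th:conj}).

Section~\ref{se:main} states the results and Section~\ref{se:app} gives applications. The proofs are in Section~\ref{se:proofs}, and Section~\ref{se:end} lists what remains open.

\section{Main results}\label{se:main}

Let $\cP$ be the set of probability measures on $\R^d$ with finite first moment. We disintegrate $\pi\in\M(\mu,\nu)$ as $\mu(\dd x)\pi_x(\dd y)$ and put
\[
\Delta(\pi,\pi')=\int W_1(\pi_x,\pi'_x)\,\mu(\dd x).
\]
This distance dominates the adapted $1$-Wasserstein distance, and hence $W_1(\pi,\pi')$. We call $\M_M(\mu,\nu)$ \emph{strongly dense} if for all $\pi\in\M(\mu,\nu)$ and $\eps>0$ there is $\pi'\in\M_M(\mu,\nu)$ with
\[
W_\infty(\pi,\pi')\le\eps\qquad\text{and}\qquad\Delta(\pi,\pi')\le\eps .
\]

\begin{theorem}[Denseness]\label{th:main}
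Let $d\ge1$ and let $\nu\in\cP$ be absolutely continuous. For every $\mu\cx\nu$, the set $\M_M(\mu,\nu)$ is nonempty and strongly dense.
\end{theorem}

To state the exact condition on $\nu$, we recall \cite[Theorem~2.1]{DT}. There is $\hat\pi\in\M(\mu,\nu)$ such that every $\pi\in\M(\mu,\nu)$ satisfies
\[
\supp\pi_x\subseteq C(x):=\overline{\operatorname{conv}}\,\supp\hat\pi_x\qquad\text{for $\mu$-a.e.\ }x .
\]
We call such a $\hat\pi$ \emph{maximal}. The relative interior $I(x)$ of $C(x)$ contains $x$ and is the \emph{irreducible component} of $x$. For $(X,Y)\sim\pi$ we write
\[
\nu^\pi_x=\law\big(Y\,|\,C(X)=C(x)\big).
\]

\begin{definition}\label{de:sa}
A measure $\nu\in\cP$ is \emph{strongly atomless} if for every $\mu\cx\nu$ there is $\pi\in\M(\mu,\nu)$ such that $\nu_x^\pi$ is atomless for $\mu$-a.e.\ $x$ with $I(x)\ne\{x\}$.
\end{definition}

\begin{theorem}[Characterization]\label{th:char}
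For $\nu\in\cP$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\nu$ is strongly atomless;
\item $\M_M(\mu,\nu)\neq\emptyset$ for every $\mu\cx\nu$;
\item $\M_M(\mu,\nu)$ is strongly dense for every $\mu\cx\nu$.
\end{enumerate}
\end{theorem}

Taking $\mu$ to be a point mass shows that a strongly atomless measure is atomless or a point mass. For $d=1$ the converse holds, because there are only countably many nontrivial components. Thus Theorem~\ref{th:char} contains and strengthens \cite[Theorem~2.3]{NWZ}. Together with the next result, it implies Theorem~\ref{th:main}. We write $\cH^k$ for Hausdorff measure.

\begin{theorem}[Regularity of the components]\label{th:ac}
Let $\mu\cx\nu$ and $(X,Y)\sim\pi\in\M(\mu,\nu)$.
\begin{enumerate}[(i)]
\item If $\nu$ is absolutely continuous, then $Y\in I(X)$ a.s.\ and $\nu_x^\pi\ll\cH^{\dim I(x)}$ for $\mu$-a.e.\ $x$. In particular, $\nu$ is strongly atomless.
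\item If $\mu$ is absolutely continuous, then $\law(X|C(X))\ll\cH^{\dim I(X)}$ a.s.
\end{enumerate}
\end{theorem}

Conjecture~5.1 of \cite{NWZ} imposes its hypothesis on one pair $(\mu,\nu)$ only. The answer then depends on the dimension.

\begin{theorem}[A single pair of marginals]\label{th:conj}
\leavevmode
\begin{enumerate}[(i)]
\item Let $d=2$. If $\nu^\pi_x$ is atomless $\mu$-a.e.\ for some $\pi\in\M(\mu,\nu)$, then $\M_M(\mu,\nu)$ is dense in $\M(\mu,\nu)$ for $\Delta$, and hence weakly.
\item Let $d\ge3$. There are compactly supported $\mu\cx\nu$ with a unique MT $\pi$, such that $\nu_x^\pi$ is atomless $\mu$-a.e.\ and $\pi$ is not an MMT.
\end{enumerate}
\end{theorem}

The following variant of \cite[Remark~5.2]{NWZ} shows that Theorem~\ref{th:main} is sharp among conditions that bound the mass of small cubes.

\begin{example}[Full dimension is not enough]\label{ex:sharp}
Let $d\ge2$ and $1\le\omega_m\uparrow\infty$. Choose integers $1\le n_1<n_2<\dots$ with $2^{\#\{j:\,n_j\le m\}}\le\omega_m$ for all $m$. Let $g(u)$ be the number whose $j$th binary digit is the $n_j$th digit of $u$. Take independent $U,\xi,U'$, uniform on $[0,1]$, $\{\pm1\}$ and $[0,1]^{d-2}$, and set
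\[
\mu=\law(U,\,g(U)+\xi/2,\,U'),\qquad \nu=\law(U,\,g(U)+\xi,\,U').
\]
Counting digits shows that each dyadic cube of side $2^{-m}$ has $\nu$-mass at most $\omega_m2^{-dm}$. With bounded $(\omega_m)$, such an estimate would force absolute continuity. Here, however, no MMT exists. Every MT fixes all coordinates but the second, because their laws do not change. It must therefore send each of the points $g(U)\pm1/2$ to both points $g(U)\pm1$.
\end{example}

\section{Applications}\label{se:app}

The first corollary gives multivariate versions of the Strassen and mimicking results in \cite[Section~3]{NWZ}.

\begin{corollary}
\leavevmode
\begin{enumerate}[(i)]
\item If $X\cx Y$ in $\R^d$ and $Y$ has a density, there is a Borel map $h$ such that $h(Y)$ has the law of $X$ and $\E[Y|h(Y)]=h(Y)$.
\item If $\mu_1\cx\mu_2\cx\cdots$ are absolutely continuous, there is a martingale with $X_n\sim\mu_n$ such that $(X_1,\dots,X_n)$ is a function of $X_n$ for each $n$.
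\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) restates existence. For (ii), take the Markov chain whose $n$th step is an MMT between $\mu_n$ and $\mu_{n+1}$.
\end{proof}

Denseness for $\Delta$ gives equality of the Monge and Kantorovich values for costs that depend on the whole kernel. No continuity in $x$ is needed.

\begin{corollary}
Let $\mu\cx\nu$ with $\nu$ strongly atomless. Let $c:\R^d\times\cP\to\R$ be Borel and $W_1$-continuous in its second argument. Suppose $|c(x,\beta)|\le a(x)+\int b\,\dd\beta$ with nonnegative $a\in L^1(\mu)$ and $b\in L^1(\nu)$. Then $\int c(x,\pi_x)\,\mu(\dd x)$ has the same infimum over $\M_M(\mu,\nu)$ as over $\M(\mu,\nu)$.
\end{corollary}

\begin{proof}
If $\Delta(\pi^n,\pi)\to0$, then $c(x,\pi^n_x)\to c(x,\pi_x)$ in $\mu$-probability. The functions $\int b\,\dd\pi^n_x$ are conditional expectations of variables with one integrable law. They are therefore uniformly integrable, and the costs converge.
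\end{proof}

\section{Proofs of the main results}\label{se:proofs}

We fix a Borel kernel $\hat\pi_x$ with mean $x$ for every $x$. Then $C$ is a Borel map into the Polish space of nonempty closed convex sets, topologized by pointwise convergence of distance functions. For the measurability of standard convex operations, see \cite[Chapter~14]{RW}. We enlarge probability spaces when further randomness is needed.

\subsection{Convex functions adapted to the components}

Fix $\mu\cx\nu$. The idea of describing components by sequences of convex functions comes from \cite{DT} and from Ob\l\'oj and Siorpaes \cite{OS}. We need the following quantitative form.

\begin{lemma}\label{le:dual}
There are convex functions $f_n:\R^d\to\R$ of at most linear growth, affine functions $\ell_n^x$ that are Borel in $x$, and a Borel set $\Gamma$ with $\mu(\Gamma)=1$, such that $D_n(x,y):=f_n(y)-\ell_n^x(y)$ satisfies
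\begin{gather}
D_n(x,y)\ge n\dist(y,C(x)),\qquad x\in\Gamma,\ y\in\R^d,\label{eq:low}\\
\int D_n\,\dd\pi=\int f_n\,\dd\nu-\int\ell^x_n(x)\,\mu(\dd x)\le2^{-n},\qquad\pi\in\M(\mu,\nu).\label{eq:up}
\end{gather}
For $x\in\Gamma$, the set $J(x):=\{y:D_n(x,y)\to0\}$ is convex and $I(x)\subseteq J(x)\subseteq C(x)$. Under every MT, $Y\in J(X)$ a.s.
\end{lemma}

\begin{proof}
Fix $n$. Put $\eps=2^{-n}$ and $c(x,y)=n\dist(y,C(x))\le n|y-x|$. The set
\[
\mathcal S=\Big\{(\eta,r)\in\cP\times\R:\ r\le\int c\,\dd\pi\text{ for some }\pi\in\M(\mu,\eta)\Big\}
\]
is convex. It is also closed when $\cP$ carries $W_1$. Indeed, if $\eta_j\to\eta$ and $\pi_j\in\M(\mu,\eta_j)$, a subsequence of $(\pi_j)$ converges in $W_1$ to some $\pi\in\M(\mu,\eta)$. By Lusin's theorem, $c$ is continuous on $F\times\R^d$ for closed sets $F$ with $\mu(F)$ arbitrarily near $1$. Uniform integrability then gives $\limsup\int c\,\dd\pi_j\le\int c\,\dd\pi$ along the subsequence.

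We have $(\nu,0)\in\mathcal S$, and $(\nu,\eps)\notin\mathcal S$ by maximality. Pair the signed measures of finite first moment with the continuous functions of linear growth. In the resulting weak topology, $\cP$ is closed and inherits the $W_1$ topology. The Hahn--Banach theorem thus gives a continuous $\psi$ of linear growth with
\begin{equation}\label{eq:sep}
\int(\psi(y)-c(x,y))\,\dd\pi\ge\int\psi\,\dd\nu-\eps\qquad\text{for all }\eta\in\cP,\ \pi\in\M(\mu,\eta).
\end{equation}
Let $\gamma_1=\delta_0,\gamma_2,\dots$ list the centered, finitely supported laws with rational atoms and weights. The convex envelope of $\psi-c(x,\cdot)$ at the point $x$ equals
\[
\phi(x)=\inf_j\int\big(\psi(x+v)-c(x,x+v)\big)\,\gamma_j(\dd v)\le\psi(x).
\]
Apply \eqref{eq:sep} to the kernel that uses the best $j\le m$, and let $m\to\infty$. This gives $\int\phi\,\dd\mu\ge\int\psi\,\dd\nu-\eps$. For $\mu$-a.e.\ $x$ the envelope is therefore finite at $x$, and so finite everywhere. Let $\ell^x_n$ be its supporting affine function at $x$ with slope of least norm. Then $\ell_n^x(x)=\phi(x)$, and $\ell^x_n+c(x,\cdot)$ is a convex minorant of $\psi$. The convex envelope $f_n$ of $\psi$ thus satisfies \eqref{eq:low} and \eqref{eq:up}.

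The functions $D_n(x,\cdot)$ are convex and nonnegative, so $J(x)$ is convex. By \eqref{eq:low}, $J(x)\subseteq C(x)$. Summing \eqref{eq:up} gives $Y\in J(X)$ a.s. Shrink $\Gamma$ so that $\hat\pi_x(J(x))=1$ on $\Gamma$. Then the convex set $J(x)$ is dense in $C(x)$, so it contains $I(x)$.
\end{proof}

\begin{lemma}\label{le:face}
Let $x,x'\in\Gamma$ and let $A\subseteq J(x')$ be convex and relatively open.
\begin{enumerate}[(i)]
\item If $A$ meets $J(x)$, then $A\subseteq J(x)$.
\item If $I(x')$ meets $J(x)$, then $C(x')\subseteq C(x)$. Equality holds if in addition the dimensions agree, or if $I(x')$ meets $I(x)$.
\item The map $C$ is constant on $A\cap\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $y\in A\cap J(x)$ and $w\in A$. Write $y=sw+(1-s)w'$ with $w'\in A$ and $0<s<1$. The affine functions $D_n(x,\cdot)-D_n(x',\cdot)$ tend to $0$ at $y$ and have nonnegative lower limits at $w$ and $w'$. So they tend to $0$ at $w$, which gives $w\in J(x)$.

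(ii) The inclusion is (i) with $A=I(x')$. If $I(x')$ meets $I(x)$, symmetry gives equality. If the dimensions agree, the inclusion forces $I(x')\subseteq I(x)$.

(iii) Let $y,y'\in A\cap\Gamma$. Since $y\in J(y)$, part (i) gives $y'\in J(y)\cap I(y')$. Hence $C(y')\subseteq C(y)$, and we conclude by symmetry.
\end{proof}

In particular, distinct sets $I(x)$, $x\in\Gamma$, are disjoint. Their union over a Borel set of indices is analytic. So the map that sends $y\in I(x)$ to $C(x)$ is universally measurable.

\begin{lemma}[Adding common mass]\label{le:pad}
Let $\rho\in\cP$ and $0<\lambda<1$. The pair
\[
\tilde\mu=\lambda\mu+(1-\lambda)\rho,\qquad\tilde\nu=\lambda\nu+(1-\lambda)\rho
\]
has components with closures $\tilde C(x)=C(x)$ for $\mu$-a.e.\ $x$.
\end{lemma}

\begin{proof}
Mixing $\hat\pi$ with the identity coupling of $\rho$ shows $C\subseteq\tilde C$ $\mu$-a.e. Conversely, let $\pi\in\M(\tilde\mu,\tilde\nu)$. Jensen's inequality on the $\rho$-part gives $\iint f_n\,\dd\pi_x\,\mu(\dd x)\le\int f_n\,\dd\nu$. Hence $\iint D_n(x,y)\,\pi_x(\dd y)\mu(\dd x)\le2^{-n}$. By \eqref{eq:low}, $\pi_x(C(x))=1$ for $\mu$-a.e.\ $x$.
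\end{proof}

\subsection{Removing randomization}

This subsection treats the case where the component can be read from $Y$. Its conclusion, Proposition~\ref{pr:pure}, is close to results of Ercan \cite{E}, who also uses barycentric allocation and mean-independent factors. We prove the version that we need.

For $\beta\in\cP$, let $L(\beta)$ be the linear space parallel to $\aff\supp\beta$. With $w(y)=(1+|y|)^{-1}$, set
\[
m=\frac{\int yw\,\dd\beta}{\int w\,\dd\beta},\qquad
\Sigma=\int(y-m)(y-m)^{\top}w\,\dd\beta,\qquad
r_k(\beta)=\frac{\sigma_k}{(1+|m|)(1+\int|y|\,\dd\beta)},
\]
where $\sigma_k$ is the $k$th largest eigenvalue of $\Sigma$. The range of $\Sigma$ is $L(\beta)$. The function $r_k$ is $W_1$-continuous, and it is positive exactly when $\dim L(\beta)\ge k$. For $v\in L(\beta)$, use the inverse of $\Sigma$ on $L(\beta)$ to define
\[
\beta^v(\dd y)=\big(1+w(y)\langle\Sigma^{-1}v,y-m\rangle\big)\,\beta(\dd y).
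\]
This signed measure is affine in $v$, has mass one, and has mean $\bary\beta+v$. Since $w(y)|y-m|\le1+|m|$, for $k=\dim L(\beta)\ge1$ and $\eps\le1$ we have
\begin{equation}\label{eq:tilt}
|v|\le\eps r_k(\beta)\quad\Longrightarrow\quad\beta^v\in\cP\ \text{ and }\ W_1(\beta^v,\beta)\le\eps .
\end{equation}

Here is a first consequence. Let $v(x)\in L(\hat\pi_x)$ be Borel, with $|v(x)|\le r_{\dim I(x)}(\hat\pi_x)$ where $I(x)\neq\{x\}$. Let $X\sim\mu$ and let $U$ be independent and uniform on $[-1,1]$. Drawing $Y$ from $(\hat\pi_X)^{Uv(X)}$ shows that
\begin{equation}\label{eq:spread}
\mu\cx\law(X+Uv(X))\cx\nu .
\end{equation}

Now let $(X,Y)$ be any pair of $\R^d$-valued variables with $Y$ integrable. It need not be a martingale. Write $\kappa_x=\law(Y|X=x)$. Let $\Theta$ be a Borel function of $X$ with values in a standard Borel space, and consider the condition
\begin{equation}\label{eq:A}
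\aff\supp\kappa_X\text{ is a function of $(\Theta,M)$, for some countably valued function $M$ of $X$.}
\end{equation}

\begin{lemma}\label{le:mix}
Assume \eqref{eq:A} and let $0<\eps<1$. There is $Y'$, with kernel $\kappa'_x=\law(Y'|X=x)$, such that
\begin{enumerate}[(i)]
\item $\bary\kappa'_X=\bary\kappa_X$ and $W_1(\kappa'_X,\kappa_X)\le2\eps$ a.s.;
\item $(\Theta,Y')$ has the law of $(\Theta,Y)$, and $\kappa'_X\ll\law(Y|\Theta)$ a.s.;
\item $X$ and $Y'$ are independent given $(\Theta,N)$, for some countably valued $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $k\ge1$, cover $\{r_k>0\}$ by countably many closed $W_1$-balls $O$ with
\[
\operatorname{diam}O\le\eps,\qquad \sqrt d\,\operatorname{diam}O<\eps\inf_Or_k .
\]
Refine $M$ so that it determines $k=\dim L(\kappa_X)$ and, if $k\ge1$, one such ball $O\ni\kappa_X$. Let $\beta=\law(Y|\Theta,M)=\E[\kappa_X|\Theta,M]$. As $M$ is countably valued, $\beta\ll\law(Y|\Theta)$.

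Where $k=0$, we have $\kappa_X=\beta$ and change nothing. Where $k\ge1$, convexity of $W_1$ gives $\beta\in O$. So $r_k(\beta)>0$, and $\beta$ is carried by $\aff\supp\kappa_X$ by \eqref{eq:A}. The two affine hulls therefore coincide. Hence $v=\bary\kappa_X-\bary\beta$ lies in $L(\beta)$, and $|v|\le\operatorname{diam}O$. Set $\kappa'_X=\beta^v$. Then (i) follows from \eqref{eq:tilt}, and (ii) follows from $\E[v|\Theta,M]=0$.

Let $P$ be the orthogonal projection onto $L(\beta)$, and let $u_1,\dots,u_{2d}$ be the vectors $\pm\eps r_k(\beta)Pe_i$. We have $v=\sum v_iPe_i$ with $\sum|v_i|\le\eps r_k(\beta)$. So $v=\sum_jp_j(X)u_j$ for Borel probability weights $p_j$. To generate $Y'$, draw $j$ with probability $p_j(X)$ and then draw from $\beta^{u_j}$. Now (iii) holds with $N=(M,j)$.
\end{proof}

The next lemma is a conditional form of Lyapunov's convexity theorem; see \cite{DE}. The proof is the extreme point argument of Lindenstrauss \cite{Li}.

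\begin{lemma}\label{le:lyap}
Let $\law(Y|\Theta)$ be a.s.\ atomless, with $Y$ integrable.
\begin{enumerate}[(i)]
\item For any countably valued $N$, there is a function $N'$ of $(\Theta,Y)$ such that, for all $j$,
\[
\E[(1,Y)\one_{N'=j}|\Theta]=\E[(1,Y)\one_{N=j}|\Theta],\qquad \P(N=j|\Theta,Y)>0\ \text{ on }\{N'=j\}.
\]
\item There is a function $U$ of $(\Theta,Y)$ that is uniform on $[0,1]$, is independent of $\Theta$, and satisfies $\E[Y|\Theta,U]=\E[Y|\Theta]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $g^0_j=\P(N=j|\Theta,Y)$. Consider the sequences of nonnegative $g_j\in L^\infty(\sigma(\Theta,Y))$ with $\sum g_j\le1$, with $g_j=0$ on $\{g^0_j=0\}$, and with $\E[(1,Y)(g_j-g^0_j)|\Theta]=0$. They form a nonempty convex set that is compact in the product of the weak* topologies. Let $(g_j)$ be an extreme point. Taking expectations shows $\sum g_j=1$.

Suppose that $B=\{g_i\ge\delta,\ g_j\ge\delta\}$ has positive probability for some $i\ne j$ and $\delta>0$. Identify $\R^d$ with $\R$ by a Borel isomorphism. Conditional quantiles then split $B$ into sets $B_1,\dots,B_{d+2}\in\sigma(\Theta,Y)$ of equal conditional probability given $\Theta$. Choose a measurable unit vector $c(\Theta)\in\R^{d+2}$ with $\sum_rc_r\E[(1,Y)\one_{B_r}|\Theta]=0$. Then $u=\delta\sum_rc_r\one_{B_r}$ is nonzero, and the perturbations $(g_i\pm u,g_j\mp u)$ contradict extremality. So the $g_j$ are the indicators of a partition, which defines $N'$.

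(ii) Construct the binary digits of $U$ in turn. At each step apply (i) to an independent fair coin $N$, with the earlier digits appended to $\Theta$. The conditional laws remain atomless and the conditional mean does not change. Martingale convergence completes the proof.
\end{proof}

We say that a Borel map $h:\R^d\to\R^d$ \emph{replicates} $(X,Y)$ if
\begin{equation}\label{eq:rep}
\E[\varphi(h(Y))\,(1,Y)]=\E[\varphi(X)\,(1,Y)]\qquad\text{for all bounded Borel }\varphi .
\end{equation}
If $(X,Y)$ is a martingale, this says that $(h(Y),Y)$ is an MMT with the same marginals.

\begin{proposition}\label{pr:pure}
Assume \eqref{eq:A}. Suppose that $\Theta$ is a.s.\ also a function of $Y$ and that $\law(Y|\Theta)$ is a.s.\ atomless. For $0<\eps<1$, there is a map $h$ that replicates $(X,Y)$ and satisfies $W_1(\law(Y|h(Y)=x),\kappa_x)\le3\eps$ for a.e.\ $x$.
\end{proposition}

\begin{proof}
Take $Y'$ and $N$ from Lemma~\ref{le:mix}. Partition $\R^d$ into cubes of diameter $\eps$, and append to $N$ the cube containing $Y'$. This preserves the conditional independence. Write $z(\Theta,N)=\E[Y'|\Theta,N]$.

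Apply Lemma~\ref{le:lyap}(i) to $(\Theta,Y',N)$ to get $N'$. Then apply part (ii), with $(\Theta,N')$ in place of $\Theta$, to get $U$. Choose a Borel map $F$ such that $F(\theta,j,\cdot)$ sends the uniform law to $\law(X|\Theta=\theta,N=j)$, and put $X'=F(\Theta,N',U)$. Since $\Theta$ is a function of $Y'$, we have $X'=h(Y')$ for a Borel $h$. Also $(X',\Theta,N')$ has the law of $(X,\Theta,N)$, and
\[
\E[\varphi(X')Y']=\E[\varphi(X')z(\Theta,N')]=\E[\varphi(X)z(\Theta,N)]=\E[\varphi(X)Y']=\E[\varphi(X)Y].
\]
This proves \eqref{eq:rep}. By the positivity in Lemma~\ref{le:lyap}(i), $Y'$ lies in the cube recorded by $N'$. So $\law(Y'|X'=x)$ and $\kappa'_x$ agree on all cubes, and their distance is at most $\eps$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:char}}

The main step is to show that a strongly atomless marginal never receives mass on the boundary of a component. From such mass we build another pair whose components are segments, so that boundary mass becomes an atom. The reduction to segments is in the spirit of localization \cite{LS}, but we obtain it by maximizing a second moment.

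\begin{proposition}\label{pr:bdry}
Let $\nu$ be strongly atomless and $\mu\cx\nu$. Under every $\pi\in\M(\mu,\nu)$ we have $Y\in I(X)$ a.s. Consequently $C(X)$ is a function of $Y$, and $\nu_x^\pi$ does not depend on $\pi$. Moreover, every probability measure $\nu'\le c\nu$, where $c<\infty$, is strongly atomless.
\end{proposition}

\begin{proof}
Suppose that $\pi(Y\notin I(X))>0$. By Lemma~\ref{le:pad}, we may replace $\mu$ by $(\mu+\nu)/2$ and $\pi$ by its average with the identity coupling of $\nu$. Then $Y\in\Gamma$ a.s.

\emph{Step 1: two separated pieces.} The variable $C(Y)$ is not a.s.\ a function of $X$. Otherwise a.e.\ $\pi_x$ would be carried by a single component. That component would contain the mean $x$, and so would be $I(x)$.

By countability, we can thus find a Borel family $\mathcal E$ of convex sets, disjoint closed balls $B_1,B_2$, and a Borel set $A\subseteq\Gamma$ with $\mu(A)>0$, such that $\pi_x$ charges both of
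\[
E_1=\{y\in\Gamma\cap B_1:C(y)\in\mathcal E\},\qquad E_2=\{y\in\Gamma\cap B_2:C(y)\notin\mathcal E\}
\]
for all $x\in A$. Let $H$ be a hyperplane strictly separating the balls. For $x\in A$, let $\kappa_x$ be the convex combination of $\pi_x(\cdot|E_1)$ and $\pi_x(\cdot|E_2)$ whose mean $b(x)$ lies in $H$. After shrinking $A$, we have $\kappa_x\le c_0\pi_x$ for a constant $c_0$. Set
\[
\mu_0=b_\#\mu(\cdot|A),\qquad\nu'=\int\kappa_x\,\mu(\dd x|A).
\]
Then $\mu_0\cx\nu'$, and $\nu'$ is compactly supported and bounded by a multiple of $\nu$.

\emph{Step 2: segments.} The laws $\mu'$ on $H$ with $\mu_0\cx\mu'\cx\nu'$ form a nonempty compact set. Choose one with largest second moment, and use primes for the objects attached to $(\mu',\nu')$. Wherever $\dim I'(z)\ge2$, some nonzero vector is parallel to both $I'(z)$ and $H$. If this happened on a set of positive $\mu'$-measure, \eqref{eq:spread} would give an admissible law with larger second moment. On the other hand, $\hat\pi'_z$ is carried by $E_1\cup E_2$ and has its mean in $H$, so it charges both sets. Hence $\dim I'(z)=1$ for $\mu'$-a.e.\ $z$.

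Form a Markov chain $X,b(X),Z,Y'$ in which $X\sim\mu(\cdot|A)$, the pair $(b(X),Z)$ is an MT between $\mu_0$ and $\mu'$, and $(Z,Y')\sim\hat\pi'$. The kernel $\kappa'_x=\law(Y'|X=x)$ has mean $b(x)$ and averages to $\nu'$. Therefore
\[
\pi_x+c_0^{-1}\one_A(x)(\kappa'_x-\kappa_x)
\]
is the kernel of an element of $\M(\mu,\nu)$. Lemma~\ref{le:dual} gives $Y'\in J(X)$ a.s. So for $\mu'$-a.e.\ $z$ there is $x\in\Gamma$ with $\hat\pi'_z(J(x))=1$, and then $I'(z)\subseteq J(x)$ by convexity. By Lemma~\ref{le:face}(iii), $I'(z)$ cannot meet both $E_1$ and $E_2$. Thus
\begin{equation}\label{eq:leak}
\P(Y'\notin I'(Z))>0 .
\end{equation}

\emph{Step 3: counting mass.} Write $\nu=\lambda\nu'+(1-\lambda)\rho$ with $0<\lambda<1$ and $\rho\in\cP$. Put $\tilde\mu=\lambda\mu'+(1-\lambda)\rho$, and use tildes for the pair $(\tilde\mu,\nu)$. By Lemma~\ref{le:pad}, there is a Borel set $\Gamma_0\subseteq\Gamma'\cap\tilde\Gamma$ of full $\mu'$-measure on which $I'=\tilde I$ has dimension one. Let $G=\bigcup_{z\in\Gamma_0}I'(z)$.

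By Lemma~\ref{le:face}(ii), $Y'\in G$ implies $Y'\in I'(Z)$ a.s. So \eqref{eq:leak} gives $\nu'(G)<1=\mu'(G)$, that is, $\nu(G)<\tilde\mu(G)$. Now take the MT between $\tilde\mu$ and $\nu$ provided by Definition~\ref{de:sa}. It a.s.\ avoids the endpoints of a one-dimensional component in which it starts. Hence it keeps the mass of $G$ inside $G$, and $\tilde\mu(G)\le\nu(G)$. This contradiction proves $Y\in I(X)$ a.s.

It follows that $(\nu^\pi_x)$ is the disintegration of $\nu$ along the disjoint components, whatever $\pi$ is. Finally, let $\nu'\le c\nu$, $\mu'\cx\nu'$ and $\pi'\in\M(\mu',\nu')$ be arbitrary. Define $\tilde\mu$ as in Step~3, and mix $\pi'$ with the identity coupling of $\rho$ to get $\tilde\pi\in\M(\tilde\mu,\nu)$. By Lemma~\ref{le:pad}, the law of $(C'(X),Y)$ under $\pi'$ is absolutely continuous with respect to that of $(\tilde C(X),Y)$ under $\tilde\pi$. The same then holds for the conditional laws of $Y$, so they are atomless on nontrivial components.
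\end{proof}

\begin{lemma}\label{le:label}
Let $(X,Y)$ be a pair, not necessarily a martingale, with $\law(Y)$ strongly atomless. Suppose that a.e.\ $\kappa_x=\law(Y|X=x)$ is either atomless or equal to $\delta_x$. Then some map replicates $(X,Y)$.
\end{lemma}

\begin{proof}
Let $Z=\E[Y|X]$. Let $\hat\pi$ and $C$ belong to the marginals of the martingale $(Z,Y)$, and put $\Theta=C(Z)$. Where $\Theta$ is a singleton, $Y=Z$. There $\kappa_X$ is a point mass, so $X=Z$.

Draw $\hat Y$ from $\hat\pi_Z$, given $X$. It has the same law as $Y$ and the same conditional mean given $X$, so it suffices to replicate $(X,\hat Y)$. By Proposition~\ref{pr:bdry}, $\Theta$ is a function of $\hat Y$. Where $\Theta$ is a singleton, $X=\hat Y$ and we let $h$ be the identity. Conditionally on the complementary event, Proposition~\ref{pr:pure} applies, because $\aff\supp\hat\pi_Z=\aff\Theta$. Add the two identities \eqref{eq:rep}.
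\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:char}]
Strassen's theorem shows that (iii) implies (ii).

Assume (ii) and let $\mu\cx\nu$. In \eqref{eq:spread}, choose $v(x)\ne0$ whenever $I(x)\neq\{x\}$, and let $\tilde X=X+Uv(X)$. Continue from $\tilde X$ to $Y\sim\nu$ by an MMT. Then $(X,Y)$ is an MT and $\tilde X=h(Y)$. Where $v(X)\ne0$, the law of $\tilde X$ given $X$ is atomless. Hence so are $\law(Y|X)$ and its mixture $\law(Y|C(X))$. This proves (i).

Assume (i). Fix $\pi\in\M(\mu,\nu)$ and partition $\R^d$ into cubes of diameter $\delta<1$. We modify $\pi$ first on the cubes of $X$ and then on the cubes of $Y$.

For each cube $Q$ with $\mu(Q)>0$, consider the MT $\pi(\cdot|X\in Q)$. Its second marginal is strongly atomless by Proposition~\ref{pr:bdry}. Mixing in a small multiple of a maximal MT makes it maximal and moves it by at most $\delta$ in $\Delta$. Apply Lemma~\ref{le:mix} with $\eps=\delta$, taking for $\Theta$ the closed component of this pair of marginals. By part (ii) of that lemma and Proposition~\ref{pr:bdry}, each new kernel is atomless or equal to $\delta_x$. Reassembling the cubes gives $\pi^1\in\M(\mu,\nu)$ with kernels of this kind, such that
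\[
\Delta(\pi,\pi^1)\le3\delta,\qquad\pi^1(Q\times\cdot)=\pi(Q\times\cdot)\quad\text{for all cubes }Q .
\]

For each cube $R$ with $\nu(R)>0$, the measure $\nu(\cdot|R)$ is strongly atomless. So Lemma~\ref{le:label} applies to $\pi^1(\cdot|Y\in R)$ and gives a map $h_R$. Let $h=h_R$ on $R$. For $(X,Y)\sim\pi^1$ and all bounded Borel $\varphi$,
\[
\E[\varphi(h(Y))\,(1,Y)\,\one_R(Y)]=\E[\varphi(X)\,(1,Y)\,\one_R(Y)] .
\]
Summing over $R$ shows that $\pi'=\law(h(Y),Y)$ belongs to $\M_M(\mu,\nu)$. The identity also gives $\pi'_x(R)=\pi^1_x(R)$ for a.e.\ $x$, so $\Delta(\pi,\pi')\le4\delta$. Finally, $\pi'$ and $\pi$ agree on every product $Q\times R$. Hence $W_\infty(\pi,\pi')\le\sqrt2\,\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:ac}}

Let $(X,Y)$ be any pair such that $X\sim\mu$, $Y\in J(X)$ a.s., and $Y$ has a density. We show that $Y\in I(X)$ and $\law(Y|C(X))\ll\cH^{\dim I(X)}$ a.s. This gives (i), and the choice $Y=X$ gives (ii). The idea is that sliding points a little within their components loses almost no volume, so that a set of positive volume must meet its image. We write $|A|$ for the Lebesgue measure of $A$.

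For $x\in\Gamma$ and $z\in\R^d$, let $p(x,z)$ be the point of $C(x)$ nearest to $z$. Let $a_n(x,z)$ be the minimizer of
\[
w\mapsto D_n(x,w)+\tfrac12|w-z|^2 .
\]
Both are proximal maps, hence $1$-Lipschitz in $z$, and both are Borel in $x$. Compare $a_n$ with any $w\in J(x)$ and use \eqref{eq:low}. This gives $\dist(a_n,C(x))\to0$ and $\limsup|a_n-z|\le|w-z|$. As $J(x)$ is dense in $C(x)$, it follows that $a_n(x,z)\to p(x,z)$.

Call a compact set $K\subseteq\Gamma\times\R^d$, with projections $K_1$ and $K_2$, \emph{good} if
\begin{enumerate}[(a)]
\item $\P((X,Y)\in K)>0$, and $D_n\to0$ uniformly on $K$;
\item on $K_1$, the map $C$ is continuous and has constant dimension;
\item for each $z$, $a_n(\cdot,z)\to p(\cdot,z)$ uniformly on $K_1$.
\end{enumerate}
By the Lipschitz bound, it suffices to check (c) for rational $z$. The theorems of Lusin and Egorov thus show that every Borel set charged by $(X,Y)$ contains a good set. For a good set, $|K_2|>0$ and $p$ is continuous on $K_1\times\R^d$.

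\begin{lemma}[Volume estimate]\label{le:vol}
Let $K$ be good and $0<t<1$. The compact set
\[
T_{t,z}=\{(1-t)y+tp(x,z):\ x\in K_1,\ y\in K_2\cap C(x)\}
\]
satisfies $|T_{t,z}|\ge(1-t)^d|K_2|$. For every bounded set $B$, there is $t$ such that $|T_{t,z}\cap K_2|>0$ for all $z\in B$.
\end{lemma}

\begin{proof}
Take $n$ so large that $D_n<1$ on $K$. By compactness, there are finitely many $x_i\in K_1$ with $\min_iD_n(x_i,\cdot)<1$ on $K_2$. We may assume that the functions $\ell_i=\ell_n^{x_i}$ are distinct. Put $a_i=a_n(x_i,z)$ and
\[
P_i=\{y\in K_2:\ \ell_i(y)>\ell_j(y)\text{ for all }j\ne i\}.
\]
These sets partition $K_2$ up to a null set. On $P_i$ we have $D_n(x_i,\cdot)<1$, and hence $\dist(\cdot,C(x_i))<1/n$.

Let $i\ne j$. Adding the inequalities that express the minimality of $a_i$ and $a_j$ gives
\[
(\ell_i-\ell_j)(a_i)\ge(\ell_i-\ell_j)(a_j).
\]
Moreover, $\ell_i-\ell_j$ is positive on $P_i$ and negative on $P_j$. This affine function is therefore strictly larger on $(1-t)P_i+ta_i$ than on $(1-t)P_j+ta_j$. So these sets are disjoint, and their union $T^n$ has volume $(1-t)^d|K_2|$.

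By (b), (c) and compactness, any sequence $w_j\in T^{n_j}$ with $n_j\to\infty$ has a subsequence converging to a point of $T_{t,z}$. Thus each open neighborhood of $T_{t,z}$ contains $T^n$ for large $n$. This proves the estimate.

For $z\in B$, the set $T_{t,z}$ lies within distance $ct$ of $K_2$, where $c$ does not depend on $t$ or $z$. As $t\downarrow0$, the volume of this neighborhood tends to $|K_2|$. The last claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ac}]
\emph{Step 1: no boundary mass.} Suppose $\P(Y\notin I(X))>0$. We have $p(x,z)\in I(x)$ for all $z$ near $x$. So there are a rational $z$ and a good set $K$ on which $y\notin I(x)$ and $p(x,z)\in I(x)$. Lemma~\ref{le:vol} gives a point $w\in T_{t,z}\cap K_2$. Since $w\in T_{t,z}$, it lies in $I(x')$ for some $x'\in K_1$. Since $w\in K_2$, we have $(x,w)\in K$ for some $x$, and so $w\in J(x)\setminus I(x)$. But Lemma~\ref{le:face}(ii) gives $I(x)=I(x')$, a contradiction.

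\emph{Step 2: no singular part.} The Lebesgue decomposition of a kernel can be chosen jointly measurable. So there is a Borel set $\mathcal N$ of pairs $(F,y)$, with $F$ closed and convex and $y\in F$, whose section at $F$ is $\cH^{\dim F}$-null and carries the singular part of $\law(Y|C(X)=F)$. Suppose $\P((C(X),Y)\in\mathcal N)>0$. By Step~1, there are a closed ball $B=B(y_0,r)$ with rational parameters and a good set $K$ such that, for $(x,y)\in K$,
\[
(C(x),y)\in\mathcal N,\qquad y\in B,\qquad \aff C(x)\cap B(y_0,3r)\subseteq I(x).
\]
Let $k$ be the common dimension and let $x\in K_1$. For $z\in B$, the orthogonal projection of $z$ onto $\aff C(x)$ lies in $B(y_0,3r)$, so it equals $p(x,z)$. Next, if $y\in K_2\cap C(x)$ and $(x',y)\in K$, then $y\in I(x)\cap I(x')$, so $C(x')=C(x)$. Thus $K_2\cap C(x)$ lies in a single section of $\mathcal N$, and
\begin{equation}\label{eq:null}
\cH^k(K_2\cap C(x))=0 .
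\end{equation}

Choose $t$ for $B$ as in Lemma~\ref{le:vol}. Fix $w\in K_2$. We have just seen that $w$ lies in exactly one of the sets $C(x)$, $x\in K_1$; call it $F$. If $z\in B$ and $w\in T_{t,z}$, the orthogonal projection of $z$ onto $\aff F$ belongs to
\[
t^{-1}\big(w-(1-t)(K_2\cap F)\big).
\]
This set is $\cH^k$-null by \eqref{eq:null}, so these $z$ form a Lebesgue null set. Apply Fubini's theorem to the compact set $\{(z,w):z\in B,\ w\in T_{t,z}\cap K_2\}$. It gives $\int_B|T_{t,z}\cap K_2|\,\dd z=0$, contradicting the choice of $t$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:conj}}

\begin{proof}[Proof of (i)]
The hypothesis excludes singleton components, so we may assume $\dim I\ge1$ on $\Gamma$. Let $\mathcal D$ be the family of those $C(x)$, $x\in\Gamma$, that are contained in a two-dimensional $C(x')$, $x'\in\Gamma$. This family is countable. Indeed, the two-dimensional components are disjoint open sets. The other members correspond to disjoint open segments in their boundaries, and each boundary has locally finite length.

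Let $G$ be the union of the $I(x)$ with $x\in\Gamma$ and $C(x)\notin\mathcal D$. Consider any MT. If $Y\in I(x')\subseteq G$, then $C(x')\subseteq C(X)$ by Lemma~\ref{le:face}(ii). So $C(X)$ is one-dimensional and equals $C(x')$. Thus $Y\in G$ implies $X\in G$ and $Y\in I(X)$. Under the MT in the hypothesis, endpoints are not charged, so $X\in G$ also implies $Y\in G$. Hence $\mu(G)=\nu(G)$, and $\{X\in G\}=\{Y\in G\}$ a.s.\ under every MT.

Let $\Theta=C(X)$ on this event, and let $\Theta$ be one additional symbol elsewhere. Then $\Theta$ is a function of $Y$, and that function does not depend on the MT. Neither does $\law(Y|\Theta)$, which is therefore atomless by the hypothesis. For a maximal MT, \eqref{eq:A} holds because $\mathcal D$ is countable. By Proposition~\ref{pr:pure}, every maximal MT is a $\Delta$-limit of MMTs. Any MT $\pi$ is the $\Delta$-limit of the maximal MTs $(1-\lambda)\pi+\lambda\hat\pi$ as $\lambda\downarrow0$.
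\end{proof}

For (ii) we need an extreme coupling with atomless conditional laws. Extreme doubly stochastic measures that are not carried by countably many graphs were first constructed by Losert \cite{Lo}. We give a direct construction with the properties required here.

\begin{lemma}\label{le:ST}
There are $[0,1]$-valued $S,T$ such that $\law(S|T)$ and $\law(T|S)$ are a.s.\ atomless, and every bounded $\sigma(S,T)$-measurable $g$ with $\E[g|S]=\E[g|T]=0$ vanishes a.s.
\end{lemma}

\begin{proof}
We define finitely valued $S_n,T_n$ recursively. Let $m_n$ be the number of possible values of $(S_j,T_j)_{j<n}$, and encode the actual value as a standard basis vector $V_n\in\R^{m_n}$. Take $\xi_n,\eta_n$ uniform on $\{1,\dots,2^n\}$ and $R_n$ uniform on $\{1,\dots,2^n\}^{m_n}$, independent of each other and of the earlier stages. Set
\[
S_n=(\xi_n,R_n),\qquad T_n=(\eta_n,R_n+V_n).
\]
Let $S=(S_n)$ and $T=(T_n)$, mapped into $[0,1]$ by Borel injections.

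Every real function of $(S_j,T_j)_{j<n}$ has the form $\langle c,V_n\rangle=\langle c,R_n+V_n\rangle-\langle c,R_n\rangle$. This is a function of $T$ minus a function of $S$. So $g$ is orthogonal to all these functions, and $g=0$ by martingale convergence.

The sequence $(\eta_n)$ is independent of $S$, so $\law(T|S)$ is atomless. For the other direction, fix $n$. Obtain $T'$ from $T$ by reducing each coordinate of $R_j+V_j$ modulo $2^j$ into $\{1,\dots,2^j\}$, for all $j>n$. Then $\P(T'\ne T)\le\sum_{j>n}2^{-j}=2^{-n}$. Each reduced vector is uniform given the earlier stages, so $T'$ is independent of $\xi_n$. Hence no Borel function of $T$ equals $\xi_n$ with probability above $2^{1-n}$. Letting $n\to\infty$ gives $\P(S=F(T))=0$ for every Borel $F$. Thus $\law(S|T)$ is a.s.\ atomless.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:conj}(ii)]
It suffices to treat $d=3$. As in Ercan's example in $\R^4$, each terminal point will be shared by two components. We arrange this with the two sides of a saddle. Let
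\[
Y=(S,\,T,\,S^2-T^2),\qquad\alpha(S)=\E[Y|S],\qquad\beta(T)=\E[Y|T].
\]
Let $X$ be $\alpha(S)$ or $\beta(T)$ according to an independent fair coin, and put $H=\{x:x_2^2+x_3<x_1^2\}$. Both $\operatorname{Var}(T|S)$ and $\operatorname{Var}(S|T)$ are positive, so $\alpha(S)\in H$ and $\beta(T)\notin H$ a.s. Thus $X$ reveals exactly the coin together with $S=X_1$ or $T=X_2$, respectively. It follows that $\pi=\law(X,Y)$ is an MT with atomless kernels. Their mixtures $\nu_x^\pi$ are atomless as well.

Let $(X',Y')$ be any MT with the same marginals. The martingale property and the identity $(Y_2')^2+Y_3'=(Y_1')^2$ give
\begin{multline*}
\E\big[(Y_1'-X_1')^2\one_H(X')+(Y_2'-X_2')^2\one_{H^c}(X')\big]\\
=\E\big[(Y_1')^2\big]-\E\big[\max\{(X_1')^2,(X_2')^2+X_3'\}\big].
\end{multline*}
The right side depends only on the marginals, and the left side vanishes for $\pi$. Therefore $X'=\alpha(Y_1')$ on $\{X'\in H\}$, and $X'=\beta(Y_2')$ otherwise. Let $g=\P(X'\in H|Y')$. For bounded Borel $\varphi$,
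\[
\E[g\,\varphi(Y_1')]=\E[\one_H(X')\varphi(X_1')]=\tfrac12\E[\varphi(S)].
\]
So $\E[g|Y_1']=1/2$, and likewise $\E[1-g|Y_2']=1/2$. Lemma~\ref{le:ST} gives $g=1/2$. Hence
\[
\law(X'|Y')=\tfrac12\delta_{\alpha(Y_1')}+\tfrac12\delta_{\beta(Y_2')} .
\]
Thus $\pi$ is the only MT, and it is not Monge.
\end{proof}

\section{Concluding remarks}\label{se:end}

\paragraph{Singular marginals.}
Theorem~\ref{th:char} is exact, but its condition involves all $\mu\cx\nu$. We have verified it for atomless measures on a line and for absolutely continuous measures. We have not determined whether a singular measure with full affine span in $\R^d$, $d\ge2$, can satisfy it. By Example~\ref{ex:sharp}, full Hausdorff dimension does not suffice.

\paragraph{Single pairs.}
For one pair of marginals in dimension $d\ge3$, we have no necessary and sufficient condition for denseness. The saddle construction suggests that any such condition must detect whether a coupling of two atomless laws is extreme.

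\end{document}
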